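# Static spherically symmetric space-time: which sources admit solutions in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static spherically symmetric space-times whose energy-momentum tensor (EMT) has components in constant ratios, and ask when the metric can be written in closed form. Closed form here allows algebraic operations, quadratures, solutions of arbitrary linear differential equations, composition and inversion, in any radial coordinate. The source is described by two parameters. On eight straight lines of the parameter plane all solutions have closed form. Off these lines, apart from an explicit countable set, no solution has closed form except a power law. The classification is complete for the perfect fluid, where it extends the known Liouvillian classification to special functions, and for the power-law scalar field.

## I. Introduction

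For a static spherically symmetric configuration the Einstein equations are ordinary differential equations, yet few of their solutions with a prescribed equation of state are known explicitly. Saha [1] proposed to judge the behavior of the metric from the relations between the components of the EMT, using harmonic coordinates, and illustrated this with numerical solutions. The aim of this paper is to prove a criterion of that kind: the ratios of the components decide whether the metric can be written explicitly at all.

The best studied source is the perfect fluid $p=W\varepsilon$. It has a singular power-law solution [2]. Its general solution is known for $W=-1$, for $W=-1/3$ [3], and for $W=-1/5,\,-1/6$ [4]. Ivanov [5] reduced the problem to an Abel equation and raised the question whether the solution with a regular center has an explicit expression. Iacono and Llibre [6] reduced it to a Lotka–Volterra system and showed that these four values are the only nontrivial Liouvillian integrable ones; see [7] for a recent account. The Liouvillian theory of general Lotka–Volterra systems is due to Moulin Ollagnier [8]. For a scalar field with a power-law Lagrangian, exact solutions have been found for particular exponents [9, 10].

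Liouvillian theory concerns quadratures only. It does not exclude solutions through Bessel, hypergeometric or elliptic functions, which is how many Abel equations are solved [11]. We exclude all such representations, explicit or parametric, for each individual solution, and we allow anisotropic sources.

We use the theory of transversely projective foliations. Singer [12] and Casale [13] related transverse structures to first integrals. Godbillon–Vey sequences and the descent in Lemma 1 are standard [13, 14], and the use of Lie's theorem in Lemma 3 is akin to [15]. The statements on invariant algebraic curves overlap with [6, 8]; short independent proofs are included. The new ingredient for the Einstein equations is the absence of a transverse projective structure, together with its consequence for closed forms.

## II. Basic equations

We take
$$ds^2=e^{2\gamma}dt^2-e^{2\alpha}du^2-e^{2\beta}d\Omega^2,\qquad T^\mu_\nu={\rm diag}(\varepsilon,-p_r,-p_\perp,-p_\perp),$$
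with all functions depending on $u$. The Einstein equations are
$$\begin{aligned}
\beta'^2+2\beta'\gamma'-e^{2\alpha-2\beta}&=\kappa e^{2\alpha}p_r,\\
\beta''+\gamma''+\beta'^2+\gamma'^2+\beta'\gamma'-\alpha'(\beta'+\gamma')&=\kappa e^{2\alpha}p_\perp,\\
2\beta''+3\beta'^2-2\alpha'\beta'-e^{2\alpha-2\beta}&=-\kappa e^{2\alpha}\varepsilon .
\end{aligned}\tag{2.1}$$
The factor $e^{2\alpha}$ on the right is missing in [1]. We assume that $p_r\ne0$ and that
$$a=\frac{\varepsilon+3p_r+4p_\perp}{2p_r},\qquad b=\frac{p_r-\varepsilon}{2p_r}$$
are constants, and we write $s=a+b$.

In harmonic coordinates, $\alpha=\gamma+2\beta$, put
$$U=\beta'+2\gamma',\quad V=\beta',\quad S=e^{2\beta+2\gamma},\quad P=\kappa e^{2\alpha}p_r .$$
Then (2.1) gives $UV=S+P$ and
$$U'=S+aP,\quad V'=S+bP,\quad S'=(U+V)S,\quad P'=(bU+aV)P. \tag{2.2}$$
The last equation follows by differentiating $UV=S+P$. We regard (2.2) as a derivation $D$ of $\mathbb C[U,V,P]$, with weights $1,1,2$ and $S=UV-P$.

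Two substitutions preserve the form of the system:

- $U\leftrightarrow V$ exchanges $a$ and $b$. This is Buchdahl's transformation $(\gamma,\beta)\to(-\gamma,\beta+2\gamma)$ [16].
- For $ab\ne0$, $(U,V,S,P)\to(bU,aV,abP,abS)$ replaces $(a,b)$ by $(1/a,1/b)$.

If $V\equiv0$, then $b=1$. Otherwise $Q=S/V^2$ and $Z=P/V^2$ satisfy
$$\frac{dQ}{d\beta}=Q\,[1-Q+(1-2b)Z],\qquad \frac{dZ}{d\beta}=Z\,[a+(b-2)Q-bZ]. \tag{2.3}$$
In any radial coordinate, with $r=e^\beta$,
$$e^{2\alpha}du^2=Q\,dr^2,\qquad 2\,d\gamma/d\beta=Q+Z-1. \tag{2.4}$$
For $b\neq1$, constant $Q$ and $Z$ give the power law
$$ds^2=r^{(s-2)/(1-b)}dt^2-\frac{s-2ab}{2(1-b)^2}\,dr^2-r^2d\Omega^2, \tag{2.5}$$
which exists if $s>2ab$ and $s\ne2$.

### Closed form and the main result

Let $\mathcal C$ be the smallest class of holomorphic germs of one variable $\xi$ that contains the constants and obeys two rules.

1. Solutions of linear differential systems with coefficients in $\mathcal C$ belong to $\mathcal C$.
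2. Suppose $w_1(\xi),\dots,w_k(\xi)$ solve $k$ equations that are polynomial in finitely many expressions $g(\xi)$, $g(w_i)$ with $g\in\mathcal C$. If the Jacobian with respect to the $w_i$ does not vanish identically on the solution, then $w_i\in\mathcal C$.

The second rule includes algebraic operations, composition and inversion. Thus $\mathcal C$ contains the Liouvillian, Bessel, hypergeometric, Heun, elliptic and Lambert functions and all their finite combinations. A solution has *closed form* if, near some point and in some radial coordinate $\xi$, its metric coefficients belong to $\mathcal C$.

Consider the eight lines
$$a=b,\qquad a=-b,\qquad a\in\{\tfrac12,1,2\},\qquad b\in\{\tfrac12,1,2\}. \tag{2.6}$$
Their union is preserved by both substitutions.

Let $\mathbb N=\{1,2,\dots\}$. Call $(a,b)$ *resonant* if one of $2a$, $2b$, $2-2s$ lies in $\mathbb N$. Call it *doubly resonant* if $ab\neq0$ and both $(a,b)$ and $(1/a,1/b)$ are resonant.

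Off the lines (2.6) the doubly resonant points form a countable set. Indeed, $2a$ and $2/a$ both lie in $\mathbb N$ only on (2.6), and likewise for $b$. Any other pair of resonance conditions, with the integers fixed, leaves finitely many points with $s\ne0$.

**Theorem.**

*(i) If $(a,b)$ lies on one of the lines (2.6), every solution has closed form.*

*(ii) If $(a,b)$ lies on none of these lines and is not doubly resonant, no solution other than (2.5) has closed form.*

*Proof of (i).* These integrations are elementary, and such cases are familiar from models with two exponential potentials [17]. Put $\sigma=\beta+\gamma$, and let $c$ denote a constant.

- If $a=b$, then $\gamma'$ is constant and $\sigma'^2=\gamma'^2+e^{2\sigma}+ce^{2a\sigma}$.
- If $a=-b$, we get the Liouville equations $\sigma''=e^{2\sigma}$ and $\gamma''=ace^{-2a\gamma}$.
- If $b=1/2$ or $b=2$, one equation of (2.3) is logistic and the other is a Bernoulli equation.
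- If $b=1$, then $Z/Q=ce^{(a-1)\beta}$ and $Q$ obeys a Bernoulli equation. When $V\equiv0$, $\gamma$ obeys a Liouville equation.

The remaining three lines follow by Buchdahl's transformation. ∎

The proof of (ii) occupies the next two subsections.

### A necessary condition for closed form

Let $x,y$ be algebraically independent, let $\phi\in\mathbb C(x,y)$, and put $\omega=dy-\phi\,dx$. For a finitely generated field $K\supset\mathbb C$, let $\Omega_K$ be its space of Kähler differentials over $\mathbb C$. A *projective triple* over $K\supset\mathbb C(x,y)$ consists of forms $\sigma_0,\sigma_1,\sigma_2\in\Omega_K$ such that $\sigma_0$ is a nonzero multiple of $\omega$ and
$$d\sigma_0=\sigma_0\wedge\sigma_1,\qquad d\sigma_1=2\sigma_0\wedge\sigma_2,\qquad d\sigma_2=\sigma_1\wedge\sigma_2 .\tag{2.7}$$

**Lemma 1.** *A projective triple exists over some $K$ if and only if the equation*
$$R_x+\phi R_y+2\phi_yR+\phi_{yyy}=0 \tag{2.8}$$
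*has a solution $R\in\mathbb C(x,y)$.*

*Proof.* For $f\in K^*$ and $g\in K$, equations (2.7) are preserved on replacing the triple by
$$(f\sigma_0,\ \sigma_1-df/f,\ \sigma_2/f)\quad\text{or}\quad(\sigma_0,\ \sigma_1+2g\sigma_0,\ \sigma_2+g\sigma_1+g^2\sigma_0-dg).$$
So we may take $\sigma_0=\omega$ and $\sigma_1=-\phi_ydx$. The second equation then gives $2\sigma_2=R\omega-\phi_{yy}dx$ with $R\in K$. The third becomes
$$dR+(2\phi_yR+\phi_{yyy})\,dx\in K\omega .$$
Hence $dR$ is a combination of $dx$ and $dy$, so $R$ is algebraic over $\mathbb C(x,y)$, and it satisfies (2.8). The mean of its conjugates is a rational solution. The same formulas give the converse. ∎

The solvability of (2.8) is therefore independent of the choice of generators $x,y$ of the field. A rational first integral $H$ gives the triple $(dH,0,0)$. By Singer's theorem [12], a Liouvillian first integral gives a closed rational form $\sigma_1$ with $d\omega=\omega\wedge\sigma_1$, and so a triple with $\sigma_2=0$.

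Now let $K$ be a finitely generated field of meromorphic germs that contains $\mathbb C(\xi)$ and is closed under $\delta=d/d\xi$. Put $M=\{\theta\in\Omega_K:\theta(\delta)=0\}$. Call $K$ *admissible* if there are $K$-subspaces $0=M_0\subset\dots\subset M_m=M$ such that each $M_j$ is spanned modulo $M_{j-1}$ by generators $\theta$ with
$$d\theta\in\Lambda^2M_j+M_{j-1}\wedge\Omega_K .\tag{2.9}$$

**Lemma 2.** *Finitely many germs of $\mathcal C$ at the same point lie in a common admissible field.*

*Proof.* The field $\mathbb C(\xi)$ is admissible. So is the compositum of admissible fields, since one can concatenate their lists of generators. It remains to check the two rules.

For rule 1, let $\delta Y=AY$, with $A$ a matrix over an admissible field $K$ and $Y$ invertible. The matrix $\theta=Y^{-1}(dY-AY\,d\xi)$ satisfies
$$d\theta=-\theta\wedge\theta-Y^{-1}\big[(dA-\delta A\,d\xi)\wedge d\xi\big]Y .$$
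The entries of $dA-\delta A\,d\xi$ lie in $M$. Appending the entries of $\theta$ as the last group of generators shows that $K(Y)$ is admissible.

For rule 2, put $w_0=\xi$. For each nonconstant $w_i$, choose an admissible field $K_i$ containing the functions $g$ that are applied to $w_i$. Let $K$ be generated by the fields $K_i\circ w_i$, and let $M'\subset\Omega_K$ be spanned by the pull-backs of all their generators. Then $d(g\circ w_i)\equiv g'(w_i)\,dw_i$ modulo $M'$ for $g\in K_i$.

Differentiate the $k$ equations and invert the Jacobian, whose entries lie in $K$. This gives $\delta w_i\in K$ and $dw_i\equiv\delta w_i\,d\xi$ modulo $M'$. Hence $K$ is closed under $\delta$ and $M'=M$. The concatenated generators satisfy (2.9). ∎

**Lemma 3.** *If an admissible field contains algebraically independent $x,y$ with $\delta y=\phi(x,y)\,\delta x$, then (2.8) has a rational solution.*

*Proof.* We have $0\ne\omega\in M$. Let $j$ be least with $\omega\in M_j$. Choose generators $\theta_1,\dots,\theta_r$ forming a basis of $M_j/M_{j-1}$, numbered so that $\omega$ has a nonzero $\theta_1$-component.

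Choose a derivation $e$ of $K$ that annihilates $M_{j-1}$ and $\theta_2,\dots,\theta_r$ and has $\theta_1(e)=1$. Then $\omega(e)\neq0$. For the $\theta_i$ and for all earlier generators, $\theta(e)$ is constant, so the Lie derivative $L_e\theta=\iota_e d\theta$ lies in $M_j$ by (2.9). Therefore $L_eM_j\subset M_j$.

Put $\omega_0=\omega/\omega(e)$ and define the formal series $\Phi(\tau)=\exp(\tau L_e)\,\omega_0$. Contracting $\omega_0\wedge d\omega_0=0$ with $e$ gives $d\omega_0=\omega_0\wedge L_e\omega_0$. Applying $\exp(\tau L_e)$, we get
$$d\Phi=\Phi\wedge\partial_\tau\Phi .\tag{2.10}$$
All coefficients of $\Phi$ lie in $M$, so $L_\delta\Phi=\iota_\delta d\Phi=0$.

The constants of $\delta$ in $K$ are $\mathbb C$. Hence forms killed by $L_\delta$ that are independent over $\mathbb C$ are independent over $K$, as one sees by applying $L_\delta$ to a shortest relation. The coefficients of $\Phi$ thus span a finite-dimensional $\mathbb C$-space. For a basis $\zeta_i$ of this space write $\Phi=\sum f_i(\tau)\zeta_i$, with $f_i\in\mathbb C[[\tau]]$.

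The forms $\zeta_i\wedge\zeta_k$, $i<k$, are independent. So (2.10) shows that each $f_if_k'-f_kf_i'$ is a $\mathbb C$-linear combination of the $f$'s. The vector fields $f_i\partial_\tau$ therefore span a finite-dimensional Lie algebra, and they do not all vanish at $\tau=0$.

By Lie's theorem [18], a formal change of $\tau$ carries such an algebra into the span of $\partial_\tau,\tau\partial_\tau,\tau^2\partial_\tau$. Equation (2.10) is preserved when $\Phi\,\partial_\tau$ is transformed as a vector field. We may thus assume $\Phi=\sigma_0+\sigma_1\tau+\sigma_2\tau^2$, with $\sigma_0$ a nonzero multiple of $\omega$. Now (2.10) is (2.7), and Lemma 1 applies. ∎

We apply this to the Einstein equations through two properties of $(a,b)$.

**(A)** The system (2.3) has no projective triple.

**(B)** Up to constant factors, $S$ and $P$ are the only irreducible homogeneous polynomials $F\in\mathbb C[U,V,P]$ that divide $DF$.

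Both properties are preserved by the two substitutions.

**Lemma 4.** *If $b\ne1$ and (A), (B) hold, no solution other than (2.5) has closed form.*

*Proof.* For a closed-form solution, $Q$ and $Z$ lie in an admissible field, by (2.4) and Lemma 2. By Lemma 3 and (A), they are algebraically dependent.

Suppose they are not both constant. The homogeneous polynomials vanishing on the solution then generate a prime ideal of height one, which is stable under $D$. Its generator $F$ divides $DF$. It is neither $S$ nor $P$, since these do not vanish on the solution. This contradicts (B). ∎

### Verification of (A) and (B)

The field $\mathbb C(Q,Z)$ is generated by $x=U/(U-V)$ and $y=P/(UV)$. Put
$$\ell=(a-1)(x-1)+(b-1)x,\qquad \rho=a+(b-a)x .$$
From (2.2), the equation $dy/dx=\phi$ has
$$x(x-1)\,\phi=\frac{\ell\,y(1-y)}{1+(\rho-1)y}=\ell\left[y-\rho y^2+\rho(\rho-1)y^3-\rho(\rho-1)^2y^4+\dots\right].\tag{2.11}$$

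Define $\mathcal L_mg=x(x-1)\,dg/dx+m\ell g$. Let $m\ge1$, and suppose that $g$ is rational and $\mathcal L_mg$ is a polynomial. Then $g$ can have poles only at $0$ and $1$. A pole of order $k$ requires $k=m(a-1)$ at $0$, or $k=m(b-1)$ at $1$. Also, $\mathcal L_m$ raises the degree of a polynomial of degree $k$ by one unless $k=m(2-s)$. We obtain the following rule.

**(P)** If $ma,mb\notin\mathbb N$, then $g$ is a polynomial. If also $m(1-s)\notin\mathbb N$ and $\deg\mathcal L_mg\le m+1$, then $\deg g\le m$.

For a nonresonant pair, (P) applies in full with $m=1,2$.

**Lemma 5.** *If $(a,b)$ is not resonant and $a\ne b$, then (A) and (B) hold.*

*Proof of (A).* Let $R=\sum_{k\ge\nu}R_k(x)y^k$, with $R_\nu\neq0$, be a rational solution of (2.8).

Suppose $\nu<0$. The order $y^\nu$ gives $\mathcal L_{\nu+2}R_\nu=0$, so $R_\nu$ is proportional to $[x^{a-1}(x-1)^{b-1}]^{-\nu-2}$. For $\nu=-1$ or $\nu=-4$ this forces $2a,2b\in\mathbb Z$. Then $(a,b)$ is resonant, because the integers $2a$, $2b$, $2-2s$ have sum 2.

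For any other $\nu<0$, the next order is $\mathcal L_{\nu+3}R_{\nu+1}=(\nu+4)\ell\rho R_\nu$. Hence $g=R_{\nu+1}/[(\nu+4)R_\nu]$ satisfies
$$\mathcal L_1g=\ell\rho .\tag{2.12}$$
By (P), $g$ is linear. Evaluation at $x=0,1$, where $\ell\neq0$, gives $g=\rho$. Then (2.12) says $a=b$, which is excluded.

So $\nu\ge0$, and the order $y^0$ gives
$$\mathcal L_2R_0=-6\ell\rho(\rho-1).\tag{2.13}$$
By (P) and evaluation at $x=0,1$, we have $R_0=-3\rho(\rho-1)+Cx(x-1)$. Equation (2.13) becomes $dR_0/dx+2C\ell=0$. At $x=0$ and $x=1$ this reads
$$(2a-1)\,[C+3(b-a)]=0,\qquad(2b-1)\,[C-3(b-a)]=0 .$$
Again $a=b$, a contradiction.

*Proof of (B).* Write $D=D_0+PD_1+(bU+aV)P\partial_P$, where
$$D_0=UV(\partial_U+\partial_V),\qquad D_1=(a-1)\partial_U+(b-1)\partial_V .$$
Let $F$ violate (B). The quotient $DF/F$ is linear in $U,V$. The restriction $F|_{P=0}$ is nonzero and divides its own $D_0$-derivative, so its linear factors are among $U$, $V$, $U-V$.

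Dividing $F$ by a power of $S$, we obtain a nonconstant homogeneous rational function, still called $F$, with
$$F|_{P=0}=V^j(U-V)^l,\qquad DF=jUF,\qquad j,l\in\mathbb Z .$$
Expand $\ln F=\sum g_mP^m$. For $m\geq1$, $g_m$ is rational and homogeneous of degree $-2m$. On the line $U=x$, $V=x-1$, the functions $G_m=(UV)^mg_m$ satisfy
$$\mathcal L_mG_m=-(UV)^mD_1g_{m-1}.\tag{2.14}$$

For $m=1$ the right side is $-x[j(b-1)+l(a-b)(x-1)]$. By (P) and evaluation at $x=0,1$, we get $G_1=-jx$. Since $\mathcal L_1x=x[b-1+(s-1)(x-1)]$, it follows that
$$l(a-b)=j(s-1).\tag{2.15}$$
Thus $g_1=-j/[V(U-V)]$, and
$$\mathcal L_2G_2=-jx^2\,[b-1+(a-b)(x-1)].\tag{2.16}$$
By (P), $G_2$ has degree at most two. It vanishes to second order at $x=0$, because $a\neq1,\frac12$. Since $\mathcal L_2x^2=2x^2[b-1+(s-1)(x-1)]$, we find $G_2=-jx^2/2$ and $j(2b-1)=0$.

Hence $j=0$, and $l=0$ by (2.15). So $F$ has degree zero and is a rational first integral of (2.3). This contradicts (A). ∎

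**Lemma 6.** *If $b=0$, $a\ne0$ and $2/a\notin\mathbb N$, then (A) and (B) hold.*

*Proof.* Put $c=1/a$ and use the generators $x=-U/(aV)$, $y=S/(UV)$. Equation (2.11) then holds with $x(x-1)$ replaced by $x$, and with
$$\ell=c-1-x,\qquad\rho=c+x .$$
Accordingly, put $\mathcal L_m=x\,d/dx+m\ell$. For $m\neq0$ its kernel, spanned by $x^{m(1-c)}e^{mx}$, contains no nonzero rational function, and it raises polynomial degrees by exactly one. For $m=1,2$, a rational $g$ with polynomial $\mathcal L_mg$ has no pole, since $2c\notin\mathbb N$.

If $\nu<0$, then $\nu=-2$ and (2.12) holds. The value at $0$ and the leading coefficient force $g=\rho$, which does not solve (2.12). If $\nu\ge0$, (2.13) similarly forces $R_0=-3\rho(\rho-1)+Cx$ with $dR_0/dx+2C\ell=0$. This gives $C=-3$ and $2c=1$, which is excluded. So (A) holds.

For (B), use the variables $U,V,S$, in which
$$D=aUV\partial_U+S[(1-a)\partial_U+\partial_V]+(U+V)S\partial_S .$$
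If $F$ violates (B), then $F|_{S=0}$ is a monomial in $U,V$. After division by a power of $P$ we have $F|_{S=0}=V^l$ and $DF=0$.

At $V=1$, the coefficient $g$ of $S$ in $\ln F$ satisfies $aU\,dg/dU+(U+1)g=-l$. It has no pole, since $c\notin\mathbb N$, and comparing degrees gives $g=0$ and $l=0$. So $F$ is a rational first integral, contrary to (A). ∎

*Proof of Theorem (ii).* If $ab\ne0$, Lemma 5 applies to $(a,b)$ or to $(1/a,1/b)$. If $ab=0$, we may assume $b=0$. Then Lemma 5 applies when $2a\notin\mathbb Z$. Lemma 6 applies when $2a\in\mathbb Z$, because $a\neq0,\frac12,1,2$. In each case (A) and (B) hold, and Lemma 4 completes the proof. ∎

The doubly resonant points cannot simply be dropped from the statement. For $p_r=3\varepsilon$, $p_\perp=2\varepsilon$, that is $(a,b)=(3,\frac13)$, the polynomial
$$F=U^3V+(9V^2-12UV-U^2)P+12P^2$$
satisfies $DF=(U+3V)F$. Solutions on $F=0$ are given by quadratures; compare the isolated cases in [8]. For the sources that follow, however, no exception remains.

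### Perfect fluid

Let $p_r=p_\perp=W\varepsilon$ with $W\ne0$. Then $b=(W-1)/(2W)$ and $s=4$.

**Corollary 1.** *If $W\in\{-1,-\frac13,-\frac15,-\frac16\}$, all solutions have closed form. For every other $W\neq0$, no solution has closed form except*
$$ds^2=r^{4W/(1+W)}dt^2-\frac{1+6W+W^2}{(1+W)^2}\,dr^2-r^2d\Omega^2 .$$

*Proof.* The four values are those on the lines (2.6). Since $2-2s=-6$, a doubly resonant point has $a=m/2$ and $b=m'/2$, with nonzero integers $m+m'=8$. Resonance of $(1/a,1/b)$ requires that $m$ or $m'$ be $1$, $2$ or $4$, or that $mm'$ divide $32$. The last condition forces $m=m'=4$. All these points lie on (2.6). ∎

The power law has $\varepsilon\propto r^{-2}$. Hence for every $W>0$, including radiation and stiff matter, the solution with a regular center has no closed form in any radial coordinate. This answers the question raised in [5].

### Scalar field

For a radial field $\psi(u)$ with Lagrangian proportional to $|\psi_{,\mu}\psi^{,\mu}|^n$, one has $p_\perp=-\varepsilon$ and $p_r=W\varepsilon$, where $W=2n-1$. This is the relation $T^0_0=T^2_2=T^3_3$ of [1]. It gives $a=3b$ with $b=(W-1)/(2W)$.

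**Corollary 2.** *Let $p_\perp=-\varepsilon$ and $p_r=W\varepsilon\neq0$. If $W\in\{-3,-1,-\frac13,1,\frac32,3\}$, that is $n\in\{-1,0,\frac13,1,\frac54,2\}$, all solutions have closed form. Otherwise no solution other than (2.5) does.*

*Proof.* The six values are those on (2.6). Double resonance means
$$(6b\in\mathbb N\ \text{ or }\ 2-8b\in\mathbb N)\quad\text{and}\quad\Big(\frac2b\in\mathbb N\ \text{ or }\ 2-\frac8{3b}\in\mathbb N\Big).$$
For $b<0$ this is impossible, since $8b$ and $8/(3b)$ would be integers with product $64/3$. For $b>0$, off (2.6), it leaves only $b=1/8$ and $b=8/3$. These points are related by the two substitutions. So it suffices to prove (A) and (B) for $(a,b)=(\frac38,\frac18)$.

We continue the expansions of Lemma 5 by one order. Put $v=2x-1$. Then $\rho=(2-v)/8$, $\ell=-(6v+1)/8$, and
$$8\mathcal L_3v^k=(4k-18)v^{k+1}-3v^k-4kv^{k-1}.$$
Define a linear functional $\mu$ on polynomials of degree at most five by
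$$\big(\mu(1),\mu(v),\dots,\mu(v^5)\big)=\Big(1,\,-\frac16,\,-\frac14,\,\frac5{24},\,\frac{19}{48},\,-\frac{217}{96}\Big).$$
It annihilates $\mathcal L_3v^k$ for $k\le4$. By the first part of (P), and since $4k-18\neq0$, a polynomial $T$ of degree five with $\mu(T)\ne0$ is not of the form $\mathcal L_3g$ with $g$ rational.

For (A), the case $\nu<0$ is excluded as in Lemma 5. That step used only (P) with $m=1$ and the fact that $2a,2b$ are not both integers. The kernel of $\mathcal L_2$ is not rational, so (2.13) has the unique rational solution
$$R_0=\tfrac3{64}(12-v^2-4v^3).$$
The order $y^1$ of (2.8) is $\mathcal L_3R_1=4\ell\rho\,[R_0+6(\rho-1)^2]$. Its right side is a nonzero multiple of
$$T_1=-24v^5+50v^4+141v^3+238v^2-972v-168 .$$
Since $\mu(T_1)=455/12\neq0$, (A) holds.

For (B), equations (2.15) and (2.16) still hold, and (2.16) gives $G_2=jx^2(x-\frac32)$. Then (2.14) becomes
$$\mathcal L_3G_3=\frac j{128}\,T_2,\qquad T_2=(v+1)^3(3v^2-15v+26).$$
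Since $\mu(T_2)=-455/96\neq0$, we get $j=0$, and $l=0$ by (2.15). This contradicts (A) as before, so (B) holds. Lemma 4 completes the proof. ∎

In the range $n>1/2$ the solvable exponents are therefore exactly $1$, $5/4$ and $2$. The first is the ordinary massless field, and the last was studied in [10].

### Electromagnetic field

A radial Maxwell field has $p_r=-\varepsilon$ and $p_\perp=\varepsilon$, so $(a,b)=(-1,1)$. It lies on two of the lines (2.6), in agreement with the Reissner–Nordström solution. More generally, each source with $p_r=-\varepsilon$ and constant $p_\perp/\varepsilon$ lies on the line $b=1$.

## III. Conclusion

For a source whose EMT components have constant ratios, all static spherically symmetric solutions have closed form if one of the eight expressions
$$\varepsilon,\quad\varepsilon+p_r,\quad\varepsilon+3p_r,\quad p_r+p_\perp,\quad\varepsilon+p_r+2p_\perp,\quad\varepsilon+kp_r+4p_\perp\ \ (k=-1,1,2)$$
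vanishes; these are the lines (2.6). Otherwise, outside the countable doubly resonant set, only the power law has closed form, whatever radial coordinate and whatever functions of the class $\mathcal C$ are used. For the perfect fluid and the power-law scalar field the answer has no exceptions.

We have not classified the remaining doubly resonant points. Nor do the results cover sources with varying ratios, such as a massive scalar field or the interacting scalar and electromagnetic fields of [1].
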